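\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ex}[theo]{Example}
\newtheorem{op}[theo]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The number of large bent sets\\ and bounds on the number of vectorial bent functions}
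\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithm of the number of bent functions in $n$ variables lies between roughly $2^{n/2}$ and $2^n$, and it is a long-standing question whether the known constructions give the correct exponent. In this article, we answer this question for large \emph{bent sets}, that is, sets of Boolean functions whose pairwise sums are bent. We prove that the number of bent sets of size $2^{n/2}$ containing the zero function is $2^{2^{n+O(\log n)}}$. Thus, such a set carries only $2^{n/2+O(\log n)}$ bits per function, as the Maiorana-McFarland construction predicts, and the bent functions outside $\cM^\#$ cannot change the exponent. The result follows from a bound on extensions: for \emph{every} bent set of size $M$, at most $2^{O(n^22^n/M)}$ Boolean functions can be adjoined to it. This bound is sharp up to the factor $O(n^2)$ in the exponent whenever $M+1=2^{n-k}$ with $2k\mid n$. Its proof estimates the von Neumann entropy of tensor powers and applies to real mutually unbiased bases in any dimension. As further consequences, there are at most $2^{n^32^{n-1}}$ Kerdock-like codes of length $2^n$, and the largest number of extensions of an $(n,m)$-bent function is $2^{2^{n/2+o(n)}}$ if $0<n/2-m=o(n)$. Finally, we show that there are at most $2^{O(n^22^{n-m/3})}$ bent $(n,m)$-functions altogether.
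\end{abstract}

\section{Introduction}

Bent functions~\cite{Rot} are the Boolean functions at the largest possible distance from all affine functions. They correspond to Hadamard difference sets in elementary abelian $2$-groups~\cite{Dillon}, and they are the building blocks of Kerdock codes~\cite{Kerdock} and of perfect nonlinear S-boxes~\cite{Nyberg}. Their best understood source is the Maiorana-McFarland class $\cM$, see~\cite{MM73}. However, already in eight variables its completion $\cM^\#$ contains only about $2^{78}$ of the approximately $2^{106}$ bent functions~\cite{KB25,LL11}. Much effort has therefore gone into finding the missing ones, see the survey~\cite{Survey}. In particular, Kudin, Pasalic, Polujan and Zhang~\cite{KPPZ25} constructed large families outside $\cM^\#$ and introduced $\ell$-optimal bent functions, whose linearity index is as far from that of $\cM^\#$ as possible.

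Behind this line of research stands the question of how many bent functions are still missing. For the number $b_n$ of bent functions in $n$ variables, the bounds of Haugland~\cite{Haugland} (improving on~\cite{PTT}) and of Potapov~\cite{Potapov} read
\begin{equation}\label{eq:known}
(1+o(1))\,n2^{n/2}\le \log_2 b_n\le \left(\tfrac{11}{32}+o(1)\right)2^n .
\end{equation}
The lower bound is only twice what the class $\cM$ gives, whereas the upper bound has the order of magnitude of the trivial one. Hence, even the exponent $\log_2\log_2 b_n$ is undetermined by a factor of two.

The same gap occurs for systems of bent functions. A \emph{bent set} is a set of Boolean functions in which the sum of any two distinct members is bent~\cite{BK08}. The components of a vectorial bent function, together with zero, form a bent set, and so do the coset representatives of a Kerdock code. Bent sets yield real mutually unbiased bases, systems of linked symmetric designs and linking systems of difference sets~\cite{BK08,CCKS,JLS}. Let $\beta(n,M)$ be the number of bent sets of size $M$ in $n$ variables that contain the zero function, so that $\beta(n,2)=b_n$. For $M\le 2^{n/2}$, the class $\cM$ provides $2^{n/2}$ free bits for every nonzero member. In the other direction, we are not aware of any published bound essentially better than $\beta(n,M)\le b_n^{M-1}$, which together with~\eqref{eq:known} allows a constant times $2^n$ bits for every member.

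Our principal result closes this gap, up to a polynomial factor, for bent sets of the size $2^{n/2}$ given by Nyberg's bound. We prove in Theorem~\ref{theo:count} that for every even $n$
\begin{equation}\label{eq:main}
2^n-2^{n/2}\le \log_2\beta(n,2^{n/2})\le n^32^{n-1},
\end{equation}
where~\eqref{eq:known} gives an upper bound of order $2^{3n/2}$. No assumption is made on the degree, the linearity index or the origin of the functions involved. The upper bound in~\eqref{eq:main} holds in fact for every size $M$, and it is tight up to the factor $O(n^3)$ for all $M=2^{n-k}$ with $2k\mid n$. For Kerdock-like codes, it lowers the bound on the logarithm of their number from the order $2^{2n}$ to $n^32^{n-1}$.

The source of~\eqref{eq:main} is a bound on the number of \emph{bent friends} of a bent set, that is, of the functions that can be adjoined to it. For vectorial bent functions, such extensions were used by Polujan and Pott~\cite{PP21} in the enumeration in six variables. We show in Theorem~\ref{theo:friends} that an arbitrary bent set of size $M$ has at most $2^{O(n^22^n/M)}$ bent friends, and that this is nearly best possible. For vectorial bent functions, we deduce an almost sharp bound on the number of extensions close to Nyberg's bound. By a separate sampling argument, we also bound the number of all $(n,m)$-bent functions. For $m=n/2$, the exponent drops from $n$ to $5n/6+o(n)$. We stress that our results require many functions at once, and that they do not improve~\eqref{eq:known} for a single bent function.

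The idea of the proof is the following. The bent friends of a large bent set satisfy a highly overdetermined system of real quadratic equations. Relative to any one solution, these equations express a linear form by a quadratic form of controlled norm. We iterate this substitution, and conclude that the entropy of the $k$-th tensor power of a random solution almost stops growing once $k$ has order $n2^n/M$. Since this entropy tends to the logarithm of the number of solutions, the bound follows. The iteration is inspired by the long chain derivations that Kothari and Manohar~\cite{KM23,KM24} introduced for $3$-query locally correctable codes. They work with sparse constraints and Kikuchi matrices, while our equations are dense, and an entropy inequality takes the place of their spectral analysis.

The article has the following structure. Section~\ref{sec:pre} collects the notation, the relation between bent sets and unbiased bases, and basic facts on entropy. In Section~\ref{sec:general}, we prove a counting theorem for solutions of quadratic equations. In Section~\ref{sec:friends}, we apply it to bent friends and discuss its sharpness. Bent sets and Kerdock-like codes are counted in Section~\ref{sec:count}, and vectorial bent functions in Section~\ref{sec:vect}. Some closing remarks are given in Section~\ref{sec:concl}.

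\section{Preliminaries}\label{sec:pre}

Throughout, $n\ge 2$ is even, and $\B_n$ denotes the set of all functions $\F_2^n\to\F_2$. The Walsh-Hadamard transform of $f\in\B_n$ is $W_f(a)=\sum_{x\in\F_2^n}(-1)^{f(x)+a\cdot x}$, and $f$ is \emph{bent} if $|W_f(a)|=2^{n/2}$ for all $a\in\F_2^n$. A quadratic form $Q$ is bent exactly when its polar form $Q(x+y)+Q(x)+Q(y)$ is nondegenerate. Every alternating bilinear form over $\F_2$ is the polar form of some quadratic form.

A mapping $F\colon\F_2^n\to\F_2^m$ is \emph{$(n,m)$-bent} if $b\cdot F$ is bent for all nonzero $b\in\F_2^m$. Equivalently, the equation $F(x+a)+F(x)=c$ has exactly $2^{n-m}$ solutions for all nonzero $a\in\F_2^n$ and all $c\in\F_2^m$. Such mappings exist only for $m\le n/2$, see~\cite{Nyberg}. Their number is denoted by $b_{n,m}$. For more background, we refer to~\cite{Carlet}.

\subsection{Bent sets and unbiased bases}\label{sub:mub}

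\begin{defi}
A nonempty set $\cS\subseteq\B_n$ is a \emph{bent set} if $f+g$ is bent for all distinct $f,g\in\cS$. It is \emph{normalized} if $0\in\cS$, and $\beta(n,M)$ is the number of normalized bent sets of size $M$. The set of \emph{bent friends} of $\cS$ is
\[
\Fr(\cS)=\{g\in\B_n\colon f+g \text{ is bent for all } f\in\cS\}.
\]
\end{defi}

A bent set has at most $2^{n-1}$ members, and Kerdock's construction attains this size~\cite{BK08,Kerdock}, see also Remark~\ref{rem:extreme}.

We equip $\R^d$ with the standard inner product. A unit vector $y$ is \emph{unbiased} to an orthonormal basis $\cE$ if $\ip{u}{y}^2=1/d$ for all $u\in\cE$. Orthonormal bases are \emph{mutually unbiased} if every vector of each of them is unbiased to all the other bases. For $f\in\B_n$ and $a\in\F_2^n$, put
\[
u_{f,a}=2^{-n/2}\left((-1)^{f(x)+a\cdot x}\right)_{x\in\F_2^n}\in\R^{2^n}.
\]
Then $\ip{u_{f,a}}{u_{g,b}}=2^{-n}W_{f+g}(a+b)$, which gives the following well-known fact.

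\begin{lemma}\label{lem:mub}
Let $\cS$ be a bent set of size $M$. The standard basis and the bases $\{u_{f,a}\colon a\in\F_2^n\}$, $f\in\cS$, are $M+1$ mutually unbiased bases of $\R^{2^n}$. For every $g\in\Fr(\cS)$, the vector $u_{g,0}$ is unbiased to all of them.
\end{lemma}

\subsection{Tensor powers and entropy}

The space $(\R^d)^{\otimes k}$ carries the inner product determined by $\ip{x_1\otimes\dots\otimes x_k}{y_1\otimes\dots\otimes y_k}=\prod_i\ip{x_i}{y_i}$. Tensoring a linear map with an identity map does not change its operator norm.

Let $\rho$ be a symmetric positive semidefinite operator of trace one, with nonzero eigenvalues $p_1,\dots,p_s$. Its \emph{von Neumann entropy} is $S(\rho)=-\sum_j p_j\ln p_j$, and hence $S(\rho)\le\ln s$. The logarithm of a positive definite operator $\sigma$ is defined through its eigenvalues. Expanding a unit vector $w$ in an eigenbasis of $\sigma$ and using the concavity of the logarithm, we get
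\begin{equation}\label{eq:jensen}
\ip{w}{(\ln\sigma)w}\le\ln\ip{w}{\sigma w}.
\end{equation}

\section{Counting solutions of quadratic equations}\label{sec:general}

In this section, $d\ge2$ and $X$ is a finite nonempty set of unit vectors in $\R^d$, no two of which are proportional. The following property says that $X$ satisfies enough quadratic equations to isolate each of its points in a quantitative sense.

\begin{defi}\label{def:Q}
Let $\kappa\ge0$. The set $X$ has the property~\eqref{eq:Q} if for every $\theta\in X$ there is a linear map $T\colon\theta^\perp\to\theta^\perp\otimes\theta^\perp$ such that
\begin{equation}\label{eq:Q}\tag{$Q_\kappa$}
\|Tv\|^2\le\kappa\|v\|^2\quad\text{and}\quad\ip{\theta}{x}\ip{v}{x}=\ip{Tv}{x\otimes x},\quad\text{for all } v\in\theta^\perp,\ x\in X.
\end{equation}
\end{defi}

For $k\ge1$, let $V_k$ be the span of $\{x^{\otimes k}\colon x\in X\}$, let $P_k$ be the orthogonal projection onto $V_k$, and put
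\[
\rho_k=\frac1{|X|}\sum_{x\in X}x^{\otimes k}\left(x^{\otimes k}\right)^T.
\]
The operator $\rho_k$ is positive semidefinite, its trace is one, and its range is $V_k$. We first show that replacing one factor of a high tensor power of $\theta\in X$ by a vector orthogonal to $\theta$ gives a tensor almost orthogonal to the whole span.

\begin{lemma}\label{lem:chain}
Assume that $X$ has the property~\eqref{eq:Q}. Let $\theta\in X$, let $v\in\theta^\perp$ be a unit vector, and let $k\ge r\ge1$. Then,
\[
\left\|P_{k+1}\left(\theta^{\otimes k}\otimes v\right)\right\|^2\le\kappa^r\binom{k+1}{r+1}^{-1}.
\]
\end{lemma}

\begin{proof}
Let $U=\theta^\perp$, and let $T$ be as in Definition~\ref{def:Q}. Define $v_j\in U^{\otimes(j+1)}$ by $v_0=v$ and $v_{j+1}=(T\otimes \mathrm{id}_U^{\otimes j})v_j$. Then $\|v_j\|^2\le\kappa^j$. For all $w\in U^{\otimes(j+1)}$ and $x\in X$, we have
\[
\ip{(T\otimes \mathrm{id}_U^{\otimes j})w}{x^{\otimes(j+2)}}=\ip{\theta}{x}\ip{w}{x^{\otimes(j+1)}},
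\]
since this holds for pure tensors $w$ by~\eqref{eq:Q}. By induction,
\begin{equation}\label{eq:chain}
\ip{v_r}{x^{\otimes(r+1)}}=\ip{\theta}{x}^r\ip{v}{x},\quad\text{for all }x\in X.
\end{equation}

For a subset $I\subseteq\{1,\dots,k+1\}$ of size $r+1$, let $w_I$ be the rearrangement of $v_r\otimes\theta^{\otimes(k-r)}$ in which the factors of $v_r$ occupy the positions in $I$, in their original order. By Eq.~\eqref{eq:chain},
\[
\ip{w_I}{x^{\otimes(k+1)}}=\ip{\theta}{x}^k\ip{v}{x}=\ip{\theta^{\otimes k}\otimes v}{x^{\otimes(k+1)}},\quad\text{for all }x\in X.
\]
Hence $P_{k+1}w_I=P_{k+1}(\theta^{\otimes k}\otimes v)$ for every $I$, and the same is true for the average $\bar w$ of all the $w_I$.

If $I\ne J$, choose $i\in I\setminus J$. In the position $i$, the tensor $w_I$ has its factors in $U$, while $w_J$ has the factor $\theta$. Thus, the tensors $w_I$ are pairwise orthogonal. Each of them has norm $\|v_r\|$, and so $\|P_{k+1}\bar w\|^2\le\|\bar w\|^2\le\kappa^r\binom{k+1}{r+1}^{-1}$.
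\end{proof}

The next lemma turns this estimate into information on the entropy. It is an instance of the monotonicity of quantum relative entropy, and we include a direct proof. Here, $I_d$ is the identity on $\R^d$.

\begin{lemma}\label{lem:entropy}
For every $k\ge1$, we have $S(\rho_{k+1})-S(\rho_k)\le\ln\tr\left(P_{k+1}(\rho_k\otimes I_d)\right)$.
\end{lemma}

\begin{proof}
We work in the space $V_k\otimes\R^d$, which contains $V_{k+1}$. On this space, $\sigma=\rho_k\otimes I_d$ is positive definite and $\ln\sigma=(\ln\rho_k)\otimes I_d$. Since $X$ consists of unit vectors,
\[
\tr(\rho_{k+1}\ln\sigma)=\frac1{|X|}\sum_{x\in X}\ip{x^{\otimes k}}{(\ln\rho_k)x^{\otimes k}}=\tr(\rho_k\ln\rho_k)=-S(\rho_k).
\]
Let $(w_j)$ be an orthonormal basis of $V_{k+1}$ consisting of eigenvectors of $\rho_{k+1}$, with eigenvalues $p_j>0$. By~\eqref{eq:jensen} and the concavity of the logarithm,
\begin{align*}
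S(\rho_{k+1})-S(\rho_k)&=\sum_jp_j\left(\ip{w_j}{(\ln\sigma)w_j}-\ln p_j\right)\\
&\le\sum_jp_j\ln\frac{\ip{w_j}{\sigma w_j}}{p_j}\le\ln\sum_j\ip{w_j}{\sigma w_j}=\ln\tr(P_{k+1}\sigma).\qedhere
\end{align*}
\end{proof}

\begin{theo}\label{theo:general}
Assume that $X\subset\R^d$ has the property~\eqref{eq:Q}. Let $r=\lceil\log_2d\rceil$, and let $D\ge\max\{r,2\kappa r\}$ be an integer. Then, $|X|\le e^2d^D$.
\end{theo}

\begin{proof}
Let $k\ge D$. For each $\theta\in X$, choose an orthonormal basis $e^\theta_1=\theta,e^\theta_2,\dots,e^\theta_d$ of $\R^d$. By Lemma~\ref{lem:chain},
\[
\tr\left(P_{k+1}(\rho_k\otimes I_d)\right)=\frac1{|X|}\sum_{\theta\in X}\sum_{i=1}^d\left\|P_{k+1}\left(\theta^{\otimes k}\otimes e_i^\theta\right)\right\|^2\le1+d\kappa^r\binom{k+1}{r+1}^{-1}.
\]
Lemma~\ref{lem:entropy} and the inequality $\ln(1+t)\le t$ now give
\[
S(\rho_{k+1})-S(\rho_k)\le d\kappa^r\binom{k+1}{r+1}^{-1}=d\kappa^r\,\frac{r+1}{r}\left(\binom kr^{-1}-\binom{k+1}r^{-1}\right).
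\]
The right-hand side telescopes. Since $\binom Dr\ge(D/r)^r\ge(2\kappa)^r\ge d\kappa^r$, we obtain for all $k\ge D$ that
\begin{equation}\label{eq:saturation}
S(\rho_k)\le S(\rho_D)+2d\kappa^r\binom Dr^{-1}\le D\ln d+2.
\end{equation}

Finally, $\rho_k$ has the same nonzero eigenvalues as the matrix $|X|^{-1}\left(\ip xy^k\right)_{x,y\in X}$. Since $|\ip xy|<1$ for distinct $x,y\in X$, this matrix tends to $|X|^{-1}$ times the identity as $k\to\infty$. Therefore $S(\rho_k)\to\ln|X|$, and the claim follows from~\eqref{eq:saturation}.
\end{proof}

\section{The number of bent friends}\label{sec:friends}

\subsection{The upper bound}

We now verify the property~\eqref{eq:Q} for vectors unbiased to many bases. The orthogonality of the tensors $A_i$ in the proof is the standard observation behind the bounds on the number of mutually unbiased bases, cf.~\cite{WF89}.

\begin{prop}\label{prop:Q}
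Let $\cE_1,\dots,\cE_L$ be mutually unbiased bases of $\R^d$, where $d\ge2$ and $L\ge1$. Let $X$ be a nonempty set of pairwise non-proportional unit vectors, each unbiased to all these bases. Then $X$ is finite, $L\le d/2$, and $X$ has the property~\eqref{eq:Q} with $\kappa=\frac14\left(\frac dL-2\right)$.
\end{prop}

\begin{proof}
Only $2^d$ unit vectors are unbiased to $\cE_1$, so $X$ is finite. Fix $\theta\in X$. For $v\in\theta^\perp$, define
\[
A_i(v)=\sum_{u\in\cE_i}\ip u\theta\ip uv\,u\otimes u\qquad\text{and}\qquad A(v)=\frac dL\sum_{i=1}^LA_i(v).
\]
If a unit vector $y$ is unbiased to $\cE_i$, then
\begin{equation}\label{eq:vanish}
\ip{A_i(v)}{y\otimes y}=\frac1d\sum_{u\in\cE_i}\ip u\theta\ip uv=\frac1d\ip\theta v=0.
\end{equation}
This applies to all $y\in\cE_j$ with $j\neq i$, and so the tensors $A_i(v)$ are pairwise orthogonal. From $\ip u\theta^2=1/d$ we get $\|A_i(v)\|^2=\|v\|^2/d$, and $\ip{A_i(v)}{\theta\otimes w}=\ip vw/d$ for all $w\in\R^d$. Since $A(v)$ is a symmetric tensor, it follows that
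\[
\|A(v)\|^2=\frac dL\|v\|^2\qquad\text{and}\qquad\ip{A(v)}{\theta\otimes w}=\ip{A(v)}{w\otimes\theta}=\ip vw.
\]

Consequently, $R(v)=A(v)-\theta\otimes v-v\otimes\theta$ is orthogonal to all $\theta\otimes w$ and $w\otimes\theta$, which means that $R(v)\in\theta^\perp\otimes\theta^\perp$. The three tensors $R(v)$, $\theta\otimes v$ and $v\otimes\theta$ are pairwise orthogonal, and hence
\[
\|R(v)\|^2=\left(\frac dL-2\right)\|v\|^2.
\]
In particular, $L\le d/2$. For $x\in X$, Eq.~\eqref{eq:vanish} gives
\[
0=\ip{A(v)}{x\otimes x}=2\ip\theta x\ip vx+\ip{R(v)}{x\otimes x}.
\]
Thus, the linear map $Tv=-\frac12R(v)$ satisfies~\eqref{eq:Q}.
\end{proof}

\begin{theo}\label{theo:mub}
Let $d\ge2$ and $r=\lceil\log_2d\rceil$. At most $2e^2d^{\,rd/(2L)}$ unit vectors are unbiased to $L\ge1$ given mutually unbiased bases of $\R^d$.
\end{theo}

\begin{proof}
Assume that such vectors exist, and let $X$ contain one vector from each pair $\pm x$ of them. With $\kappa\ge0$ as in Proposition~\ref{prop:Q}, we have $rd/(2L)=2\kappa r+r$. Hence $D=\lfloor rd/(2L)\rfloor$ is at least $\max\{r,2\kappa r\}$, and Theorem~\ref{theo:general} applies.
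\end{proof}

\begin{theo}\label{theo:friends}
Every bent set $\cS\subseteq\B_n$ of size $M$ satisfies
\[
|\Fr(\cS)|\le 2^{\,n^22^{n-1}/(M+1)+4}.
\]
\end{theo}

\begin{proof}
The map $g\mapsto u_{g,0}$ is injective. By Lemma~\ref{lem:mub}, we can apply Theorem~\ref{theo:mub} with $d=2^n$, $r=n$ and $L=M+1$. It remains to note that $2e^2<2^4$.
\end{proof}

\begin{rem}\label{rem:extreme}
The inequality $L\le d/2$ in Proposition~\ref{prop:Q} recovers the bound $2^{n-1}$ on the size of a bent set. For $M=2^{n-1}-1$ we get $\kappa=0$. The vectors in $X$ are then pairwise orthogonal, and the bent friends form at most one coset of the space of affine functions. Theorem~\ref{theo:friends} shows how this rigidity decays when $M$ decreases. For instance, if $M\ge 2^n/n^{c}$ for a constant $c$, then the number of bent friends is at most quasi-polynomial in $2^n$.
\end{rem}

\subsection{Sharpness}

To see that Theorem~\ref{theo:friends} cannot be improved substantially, we combine two classical ingredients: the alternating forms of Kerdock type over a field of characteristic two, see~\cite{CCKS,Kantor}, and the free function in the Maiorana-McFarland construction.

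Let $k\ge1$ with $2k\mid n$, and write $n=k(t+1)$, so that $t$ is odd. Let $K=\F_{2^k}$ and $E=\F_{2^{kt}}$, with the trace maps $\tau\colon E\to K$ and $Tr\colon K\to\F_2$. We identify $\F_2^n$ with $E\times K$. For $\lambda\in E$, the $K$-bilinear form
\[
B_\lambda\left((x,z),(x',z')\right)=\tau(\lambda^2xx')+\tau(\lambda x)\tau(\lambda x')+z\,\tau(\lambda x')+z'\tau(\lambda x)
\]
is alternating, because $\tau(y^2)=\tau(y)^2$. Let $Q_\lambda\in\B_n$ be a quadratic form with the polar form $Tr\circ B_\lambda$, where $Q_0=0$.

\begin{prop}\label{prop:construction}
For arbitrary functions $h_\lambda\colon K\to\F_2$, the functions $Q_\lambda(x,z)+h_\lambda(z)$, where $\lambda\in E$, form a bent set of size $2^{n-k}$.
\end{prop}

\begin{proof}
Let $\lambda\ne\mu$, and put $\nu=\lambda+\mu$ and $B=B_\lambda+B_\mu$. Assume that $(x,z)$ is in the radical of $B$. Pairing it with $(0,1)$ gives $\tau(\nu x)=0$, so $\tau(\lambda x)=\tau(\mu x)=:c$. Pairing it with $(x',0)$ gives $\tau(\nu x'(\nu x+c+z))=0$ for all $x'\in E$, and thus $\nu x=c+z\in K$. Since $t$ is odd, $c+z=\tau(\nu x)=0$. Hence $x=0$, and then $c=z=0$. This shows that $B$ is nondegenerate. Then so is $Tr\circ B$, and $Q_\lambda+Q_\mu$ is bent.

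The orthogonal complement of the $K$-hyperplane $H=E\times\{0\}$ with respect to $B$ is a line $Kw$, and $H=\{p\colon B(p,w)=0\}$. As $B$ is alternating, $Kw\subseteq H$. Let $Q$ be the sum of $Q_\lambda+Q_\mu$ and an arbitrary linear function, and put $\Sigma_z=\sum_{x\in E}(-1)^{Q(x,z)}$. For $\alpha\in K$, the translation by $\alpha w$ preserves $E\times\{z\}$, and so
\[
\Sigma_z=(-1)^{Q(\alpha w)+Tr\left(\alpha B((0,z),w)\right)}\,\Sigma_z.
\]
If $\Sigma_z$ and $\Sigma_{z'}$ are both nonzero, then $Tr(\alpha B((0,z+z'),w))=0$ for all $\alpha\in K$. This gives $(0,z+z')\in H$, that is, $z=z'$. Thus, every Walsh coefficient of $Q_\lambda+Q_\mu$ comes from a single value of $z$, and adding $h_\lambda(z)+h_\mu(z)$ can only change its sign.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $2k\mid n$ and $M=2^{n-k}-1$. Taking the maximum over all bent sets $\cS\subseteq\B_n$ of size $M$, we have
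\[
\frac{2^n}{M+1}\le\log_2\max_{\cS}|\Fr(\cS)|\le\frac{n^2}2\cdot\frac{2^n}{M+1}+4.
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:construction}, all the $2^{2^k}$ functions $h(z)$ are bent friends of $\{Q_\lambda\colon\lambda\ne0\}$. The upper bound is Theorem~\ref{theo:friends}.
\end{proof}

\begin{ex}\label{ex:MM}
The choice $k=n/2$ is possible for every even $n$. Then $E=K$, and we can take $Q_\lambda(x,z)=Tr(\lambda xz)$. The resulting bent sets $\{Tr(\lambda xz)+h_\lambda(z)\colon\lambda\in\F_{2^{n/2}}\}$ have size $2^{n/2}$, and all their pairwise sums belong to $\cM$.
\end{ex}

\section{Enumeration of bent sets and Kerdock-like codes}\label{sec:count}

By Theorem~\ref{theo:friends}, the cost of specifying the members of a bent set one after another decreases like the terms of the harmonic series. This leads to our main result.

\begin{theo}\label{theo:count}
Let $n$ be even and $2\le M\le2^{n-1}$. Then, the following hold:
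\begin{enumerate}[1)]
\item $\log_2\beta(n,M)\le n^22^{n-1}\ln M+4M\le n^32^{n-1}$.
\item If $M=2^{n-k}$ with $2k\mid n$, then $\log_2\beta(n,M)\ge2^n-2^k$.
\end{enumerate}
In particular, $\log_2\log_2\beta(n,M)=n+O(\log n)$ for $M=2^{n/2}$, and more generally for all $M$ as in~2). The total number of normalized bent sets in $n$ variables is $2^{2^{n+O(\log n)}}$ as well.
\end{theo}

\begin{proof}
A normalized bent set can be listed as $f_1=0,f_2,\dots,f_M$, where $f_{i+1}\in\Fr(\{f_1,\dots,f_i\})$ for $1\le i<M$. By Theorem~\ref{theo:friends},
\[
\log_2\beta(n,M)\le\sum_{i=1}^{M-1}\left(\frac{n^22^{n-1}}{i+1}+4\right)\le n^22^{n-1}\ln M+4M.
\]
Since $M\le2^{n-1}$, the last expression is at most $(n^2(n-1)+4)2^{n-1}\le n^32^{n-1}$.

For 2), we use Proposition~\ref{prop:construction} with $h_0=0$ and arbitrary $h_\lambda$ for $\lambda\ne0$. Different choices give different sets, since $Q_\lambda+h$ and $Q_\mu+h'$ differ by a bent function whenever $\lambda\neq\mu$. The number of choices is $2^{2^k(2^{n-k}-1)}$. The final claim follows by summing over the $2^{n-1}$ possible sizes.
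\end{proof}

\begin{rem}
For $2\le M\le2^{n/2}$, Example~\ref{ex:MM} gives $\log_2\beta(n,M)\ge(M-1)2^{n/2}$. Together with Theorem~\ref{theo:count}, this shows that
\[
\frac{\log_2\beta(n,M)}{M-1}=2^{n/2+o(n)},\qquad\text{whenever }2^{n/2-o(n)}\le M\le 2^{n/2}.
\]
The same equality for $M=2$ would determine the exponent of the number of bent functions.
\end{rem}

By a \emph{Kerdock-like code} we mean a binary code of length $2^n$ and minimum distance $2^{n-1}-2^{n/2-1}$ that contains the zero word and is a union of $2^{n-1}$ cosets of the first-order Reed-Muller code. It is not required to consist of quadratic functions.

\begin{cor}
There are at most $2^{n^32^{n-1}}$ Kerdock-like codes of length $2^n$.
\end{cor}

\begin{proof}
The sum of two codewords from different cosets has distance at least $2^{n-1}-2^{n/2-1}$ from all affine functions, so it is bent by Parseval's identity. Hence, the code is determined by a normalized bent set of $2^{n-1}$ coset representatives.
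\end{proof}

Theorem~\ref{theo:count} says that the class $\cM$ accounts for the growth rate of large bent sets, but it does not describe a typical one.

\begin{op}
Is $\log_2\beta(n,2^{n/2})=O(2^n)$? Do the nonzero members of almost all normalized bent sets of size $2^{n/2}$ belong to $\cM^\#$, or is their linearity index typically small, as for the $\ell$-optimal functions of~\cite{KPPZ25}?
\end{op}

\section{Vectorial bent functions}\label{sec:vect}

\subsection{The number of extensions}

An \emph{extension} of an $(n,m)$-bent function $F$ is an $(n,m')$-bent function, $m'>m$, whose first $m$ coordinates are those of $F$.

\begin{theo}\label{theo:ext}
Let $1\le m<m'\le n/2$. Every $(n,m)$-bent function has at most $2^{n^22^{n-m}+2n}$ extensions with $m'$ coordinates, and some $(n,m)$-bent function has at least $2^{(m'-m)2^{n/2}}$ of them. In particular, for $m=n/2-o(n)$, the largest possible number of such extensions is $2^{2^{n/2+o(n)}}$.
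\end{theo}

\begin{proof}
The first $j$ coordinates of an extension span a bent set of size $2^j$, and the next coordinate is a bent friend of this set. By Theorem~\ref{theo:friends}, there are at most $2^s$ extensions, where
\[
s=\sum_{j=m}^{m'-1}\left(n^22^{n-1-j}+4\right)\le n^22^{n-m}+2n.
\]
For the lower bound, let $\alpha_1,\dots,\alpha_{m'}\in\F_{2^{n/2}}$ be linearly independent over $\F_2$, and let $F$ have the coordinates $Tr(\alpha_ixz)$, $i\le m$. By Example~\ref{ex:MM}, we can append the coordinates $Tr(\alpha_ixz)+h_i(z)$, $m<i\le m'$, with arbitrary $h_i$.
\end{proof}

\subsection{The number of all $(n,m)$-bent functions}

Theorem~\ref{theo:ext} gives no control over the first few coordinates. We therefore complement it by showing that a vectorial bent function can be recovered from a small random part of its graph. The argument is in the spirit of the sampling bound of Katz and Trevisan~\cite{KT00} for locally decodable codes. It rests on a count of sums of three points of the graph, whose Boolean version also appears in~\cite{Potapov}.

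\begin{theo}\label{theo:vect}
For $1\le m\le n/2$, we have $\log_2b_{n,m}\le100\,n^22^{n-m/3}$.
\end{theo}

\begin{proof}
Let $N=2^n$ and $q=2^m$. For $m\le6$, the trivial bound $mN$ suffices, so we assume that $m\ge7$. Put $s=\lceil5Nq^{-1/3}\rceil$. Then $s\le N$ and $s\le6Nq^{-1/3}$.

Let $G\subset\F_2^n\times\F_2^m$ be the graph of an $(n,m)$-bent function, and fix $z\in\F_2^n\times\F_2^m$. Put $\varepsilon=1$ if $z\in G$, and $\varepsilon=0$ otherwise. Let $\varphi(u,v,w)=1$ if $u+v+w=z$ and $z\notin\{u,v,w\}$, and let $\varphi(u,v,w)=0$ otherwise. We consider $\varphi$ for independent uniform $u,v,w\in G$.

Let $u_0$ be the point of $G$ with the same first component as $z$. Then $\varphi(u_0,v,w)=0$. This holds by definition if $u_0=z$, and otherwise because distinct points of $G$ have distinct first components. For $u\ne u_0$, there are exactly $N/q$ ordered pairs $(v,w)\in G^2$ with $v+w=z+u$, and exactly $2\varepsilon$ of them contain $z$. Therefore,
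\begin{equation}\label{eq:mean}
\mathbb E[\varphi\mid u]=\frac{N/q-2\varepsilon}{N^2}\quad\text{for }u\ne u_0,\qquad\text{and}\qquad\mathbb E\varphi=\frac{(N-1)(N/q-2\varepsilon)}{N^3}\le\frac1{Nq}.
\end{equation}
Let $\sigma_j^2$ be the variance of the conditional expectation of the symmetric function $\varphi$ given $j$ of its arguments. By Eq.~\eqref{eq:mean}, and since $\mathbb E[\varphi\mid u,v]\in\{0,1/N\}$,
\[
\sigma_1^2\le\frac1{N^3q^2},\qquad\sigma_2^2\le\frac1{N^2q},\qquad\sigma_3^2\le\frac1{Nq}.
\]

Choose $3s$ independent uniform points $u_i,v_i,w_i\in G$, $1\le i\le s$, and put $Z=s^{-3}\sum_{i,j,l}\varphi(u_i,v_j,w_l)$. Grouping the pairs of summands by the set of indices they share, we get
\[
\Var Z\le\frac{3\sigma_1^2}s+\frac{3\sigma_2^2}{s^2}+\frac{\sigma_3^2}{s^3}\le\frac7{Nqs^3}\le\frac{7}{125N^4}.
\]
The two possible values of $\mathbb EZ=\mathbb E\varphi$ depend only on $n$ and $m$, and they differ by $2(N-1)/N^3\ge3/(2N^2)$. We guess $\varepsilon$ according to which of them is closer to $Z$. By Chebyshev's inequality, the guess is wrong with probability at most $\frac7{125}\cdot\frac{16}9<\frac1{10}$.

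Now repeat the experiment $R=2(n+m)+1$ times independently, and take the majority of the guesses. It is wrong with probability at most $2^R10^{-R/2}<2^{-(n+m)}$. We use the same sample for all the $2^{n+m}$ points $z$. By the union bound, some sequence of $3sR$ points gives the correct answer for every $z$. Since the guessing rule does not depend on $G$, this sequence determines $G$. Hence,
\[
\log_2b_{n,m}\le3sR(n+m)\le3\cdot6Nq^{-1/3}\cdot\frac{7n}2\cdot\frac{3n}2\le100\,n^22^{n-m/3}.\qedhere
\]
\end{proof}

For the largest possible number of outputs, Example~\ref{ex:MM} and Theorem~\ref{theo:vect} give
\[
n/2\le\log_2\log_2b_{n,n/2}\le5n/6+O(\log n).
\]

\begin{op}
Is it true that $\log_2\log_2b_{n,n/2}=n/2+o(n)$?
\end{op}

\section{Conclusion and open problems}\label{sec:concl}

We have determined the doubly exponential growth rate of the number of bent sets of size $2^{n/2}$, and of the number of all normalized bent sets. In both cases, the Maiorana-McFarland construction is optimal up to a polynomial factor in the logarithm of the count. The key step is a nearly sharp bound on the number of bent friends of an arbitrary bent set, which also controls Kerdock-like codes and extensions of vectorial bent functions. In addition, we have lowered the exponent in the upper bound on the number of $(n,m)$-bent functions whenever $m$ is proportional to $n$.

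The enumeration of single bent functions remains open. Theorem~\ref{theo:friends} is nontrivial only when $M$ has order at least $n^2$, and for $M$ much smaller than $2^{n/2}$ we know no bent set that comes close to it. A natural next step is to decide whether, for every fixed $\delta>0$, each bent set of size at least $2^{\delta n}$ has at most $2^{2^{n/2+o(n)}}$ bent friends. We have proved this for $\delta\ge1/2$.

\begin{thebibliography}{99}\small

\bibitem{BK08} C.~Bey and G.~M.~Kyureghyan, On Boolean functions with the sum of every two of them being bent, \emph{Des. Codes Cryptogr.} 49 (2008), 341--346.

\bibitem{CCKS} A.~R.~Calderbank, P.~J.~Cameron, W.~M.~Kantor and J.~J.~Seidel, $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets, \emph{Proc. London Math. Soc.} 75 (1997), 436--480.

\bibitem{Carlet} C.~Carlet, \emph{Boolean Functions for Cryptography and Coding Theory}, Cambridge University Press, 2021.

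\bibitem{Dillon} J.~F.~Dillon, \emph{Elementary Hadamard Difference Sets}, Ph.D. thesis, University of Maryland, 1974.

\bibitem{Haugland} J.~K.~Haugland, A lower bound on the number of bent squares, arXiv:2508.14605.

\bibitem{JLS} J.~Jedwab, S.~Li and S.~Simon, Linking systems of difference sets, arXiv:1708.04405.

\bibitem{Kantor} W.~M.~Kantor, Spreads, translation planes and Kerdock sets I, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 151--165.

\bibitem{KT00} J.~Katz and L.~Trevisan, On the efficiency of local decoding procedures for error-correcting codes, \emph{Proc. STOC 2000}, 80--86.

\bibitem{Kerdock} A.~M.~Kerdock, A class of low-rate nonlinear binary codes, \emph{Inform. and Control} 20 (1972), 182--187.

\bibitem{KB25} N.~Kolomeec and D.~Bykov, On the Maiorana-McFarland class extensions, arXiv:2503.21440.

\bibitem{KM23} P.~K.~Kothari and P.~Manohar, An exponential lower bound for linear 3-query locally correctable codes, arXiv:2311.00558.

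\bibitem{KM24} P.~K.~Kothari and P.~Manohar, Exponential lower bounds for smooth 3-LCCs and sharp bounds for designs, arXiv:2404.06513.

\bibitem{KPPZ25} S.~Kudin, E.~Pasalic, A.~Polujan and F.~Zhang, Permutations satisfying $(P_1)$ and $(P_2)$ properties and $\ell$-optimal bent functions, arXiv preprint, August 2025.

\bibitem{LL11} P.~Langevin and G.~Leander, Counting all bent functions in dimension eight, \emph{Des. Codes Cryptogr.} 59 (2011), 193--205.

\bibitem{MM73} R.~L.~McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A} 15 (1973), 1--10.

\bibitem{Nyberg} K.~Nyberg, Perfect nonlinear S-boxes, \emph{EUROCRYPT '91}, LNCS 547, 378--386.

\bibitem{Survey} E.~Pasalic, A.~Polujan, F.~Zhang and S.~Kudin, Bent functions and the completed Maiorana-McFarland class, arXiv:2608.21461.

\bibitem{PP21} A.~Polujan and A.~Pott, On design-theoretic aspects of Boolean and vectorial bent functions, arXiv:2003.12308.

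\bibitem{Potapov} V.~N.~Potapov, Upper bounds on the numbers of binary plateaued and bent functions, arXiv:2303.16547.

\bibitem{PTT} V.~N.~Potapov, A.~A.~Taranenko and Yu.~V.~Tarannikov, An asymptotic lower bound on the number of bent functions, arXiv:2108.00232.

\bibitem{Rot} O.~S.~Rothaus, On ``bent'' functions, \emph{J. Combin. Theory Ser. A} 20 (1976), 300--305.

\bibitem{WF89} W.~K.~Wootters and B.~D.~Fields, Optimal state-determination by mutually unbiased measurements, \emph{Ann. Physics} 191 (1989), 363--381.

\end{thebibliography}
\end{document}
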